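\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\maj}{\mathrm{maj}}

\begin{document}
\title{Rank Guarantees in Strategy-Proof House Allocation,\\ With and Without Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A house allocation mechanism has \emph{rank approximation factor} $\alpha$ if, for every $r$, it gives one of their top $r$ objects to at least a $1/\alpha$ fraction of the largest number of agents who could have one. We show that with $n$ agents the best factor of a strategy-proof random mechanism is $\sqrt{n/2}+O(1)$, and that Random Serial Dictatorship attains it. We also construct deterministic strategy-proof mechanisms that achieve the optimal order $n^{1/2+o(1)}$ for any given rank $r=n^{o(1)}$, and one that achieves $O(n^{1-c})$ for all ranks at once, where $c>0$ is a constant. The known bounds for deterministic mechanisms were $\Omega(\log\log n/\log\log\log n)$ and the trivial $O(n)$.
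\end{abstract}

\section{Introduction}

We study how many agents can be guaranteed a highly ranked object when $n$ indivisible objects are assigned to $n$ agents without money \citep{HZ}. Our yardstick is the \emph{rank approximation factor} of \citet{CS}. It compares the number of agents who receive their first choice, one of their first two choices, and so on, with the largest number that is feasible at the same preference profile. We determine the best factor compatible with strategy-proofness up to an additive constant. We then show that, for a given top rank, almost the same guarantee is available without a lottery.

Three tenants and three rooms are enough to see the difficulty. Dana and Eli both rank room $a$ first and room $b$ second. Fay ranks $b$ first. Two of them could have their first choice. Suppose, however, that they choose in alphabetical order. Dana takes $a$, Eli falls back on $b$, and Fay loses her favorite room to someone for whom it is a second choice. In a larger building this can repeat all the way down the line. One tenant then receives her first choice when $n-1$ could have.

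A manager might try to protect Fay by moving ahead those whose first choice is still free. Then Eli would gain by claiming that $b$ is his first choice. She might instead draw the order at random. This preserves incentives and loses a factor of order $\sqrt n$ in the worst case. We ask whether any strategy-proof mechanism does better, and how much of the guarantee survives if she may not randomize.

Theorem~\ref{thm} answers the first question. No strategy-proof mechanism improves on the factor of Random Serial Dictatorship by more than an additive constant. It answers the second, up to a factor $n^{o(1)}$, for first choices and for every other given rank $r=n^{o(1)}$: a deterministic mechanism can do as well as the lottery. For all ranks simultaneously we obtain a deterministic factor $O(n^{1-c})$. We do not determine the best exponent in this last problem.

\citet{CS} is the work nearest to ours. They prove that Random Serial Dictatorship, Top Trading Cycles, and the Probabilistic Serial mechanism have factor $\Omega(\sqrt n)$. They obtain a factor arbitrarily close to $2$ under a weaker, lexicographic, incentive requirement, and \citet{ZLDY} lower this to about $1.77$. For deterministic strategy-proof mechanisms, \citet[Theorems 4.3 and 4.4]{CS} prove a lower bound of $n-1$ under non-bossiness,\footnote{A mechanism is non-bossy if an agent who does not change her own allotment cannot change anyone else's.} and of $\Omega(\log\log n/\log\log\log n)$ in general. These results leave open whether a strategy-proof random mechanism can have a constant factor, and whether a deterministic one can have a sublinear factor. Our answers are no and yes, respectively.

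Square-root bounds are known for cardinal welfare \citep{FFZ,ASZ}. The guarantee of \citet{ASZ} already implies that Random Serial Dictatorship has factor $O(\sqrt n)$, and we only sharpen the constant. The lower bounds in these papers let different agents attach different utilities to the same rank, so they do not apply to rank approximation. Our lower bound follows the method of \citet{FFZ}: make the mechanism anonymous and let one agent imitate a crowd. Averaging over the names of agents is also central in \citet{Bade}, and \citet[Lemma 3]{LV} apply it, as we do, to counts of ranks.

Hat guessing games were used to derandomize auctions by \citet{AFGHIS}. The additional obstacle here is that two agents must never be given the same object, although neither one's menu may depend on her own report. We overcome it with the sign of a permutation, as in the parity argument for the fifteen puzzle, and a checksum from the deletion code of \citet{Ten}. We also need all agents to agree on a parameter computed from their reports. \citet{GH} obtain such agreement by random rounding. We obtain it from guessing games whose winners are unaffected by a few changes of hats.

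Sec.~\ref{sec:model} gives the definitions. Sec.~\ref{sec:results} states and proves the theorem. Sec.~\ref{sec:conc} discusses what remains open.

\section{Model}\label{sec:model}

\subsection{Environment}

There are $n$ agents $N$ and $n$ objects $H$, each set numbered $1,\dots,n$. Agent $i$ has a strict ranking $R_i$ of $H$, in which her favorite object has rank $1$. A profile is $R=(R_i)_{i\in N}$. A matching gives each agent at most one object and each object to at most one agent. As in \citet{CS}, an agent may remain unassigned, and she finds this worse than any object.

A \textbf{mechanism} maps profiles to matchings. A \textbf{random mechanism} maps profiles to lotteries over matchings, so a mechanism is a special case. For $V\subseteq N$ and $X\subseteq H$, a \textbf{mechanism for $(V,X)$} uses only the reports of $V$ and assigns only objects of $X$ to agents of $V$. Ranks always refer to the full ranking of $H$.

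A \textbf{$k$-matching} is a matching in which every assigned agent has one of her top $k$ objects. Let $W^*_k(R)$ be the largest size of a $k$-matching. Let $W_k(f,R)$ be the expected number of agents to whom $f(R)$ gives one of their top $k$ objects. A mechanism \textbf{$k$-succeeds} at $R$ if $W_k(f,R)\geq1$.

\subsection{Axioms}

A random mechanism is \textbf{strategy-proof} if, for each agent, each profile, and each $k$, no misreport raises the probability that she receives one of her true top $k$ objects. \citet{CS} call this strong truthfulness. For a mechanism it means that no misreport yields a better allotment.

The \textbf{factor of $f$ at rank $r$} and the \textbf{rank approximation factor} of $f$ are
\[
\alpha_r(f):=\max_R\frac{W_r^*(R)}{W_r(f,R)}\qquad\text{and}\qquad \alpha(f):=\max_r\alpha_r(f).
\]
A factor $\alpha$ guarantees a $1/\alpha$ fraction of the optimal welfare under every nonnegative scoring rule \citep[Sec.~3.1]{CS}.

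\section{Results}\label{sec:results}

One familiar random mechanism appears in our theorem. The deterministic mechanisms are built in the course of the proof.

\medskip
\textbf{Random Serial Dictatorship (RSD)}: Draw an order of the agents uniformly at random. In that order, each agent takes her best remaining object.

\begin{theorem}\label{thm}\leavevmode
\begin{enumerate}
\item[(i)] Every strategy-proof random mechanism $f$ has $\alpha(f)\geq\sqrt{n/2}-O(1)$, and $\alpha(RSD)\leq\sqrt{n/2}+O(1)$.
\item[(ii)] If $r=n^{o(1)}$, the smallest value of $\alpha_r(f)$ among deterministic strategy-proof mechanisms is $n^{1/2+o(1)}$.
\item[(iii)] There is a constant $c>0$ such that, for each $n$, some deterministic strategy-proof mechanism has $\alpha(f)=O(n^{1-c})$.
\end{enumerate}
\end{theorem}

We begin with the lower bounds. An agent who belongs to a crowd with identical preferences has little chance of any object that the crowd ranks high. Strategy-proofness keeps this chance small when she leaves the crowd and asks for one of these objects.

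\begin{lemma}\label{lem:lower}
Let $f$ be a strategy-proof random mechanism and $1\leq r\leq d\leq n$. There is a profile $R$ such that $W_r^*(R)\geq d$ and
\[
W_r(f,R)\leq r+\frac{d(d+1)}{2(n-d+1)}.
\]
\end{lemma}

\begin{proof}
Let $\bar f$ permute the roles of the agents uniformly at random and then apply $f$. It is strategy-proof and gives equal lotteries to agents with equal reports. Moreover, $W_r(\bar f,R)$ is the average of $W_r(f,\cdot)$ over the profiles obtained from $R$ by permuting the agents, and all these profiles have the same $W_r^*$. Thus it is enough to prove the statement for $\bar f$.

Let $P$ rank the objects in the order $1,2,\dots,n$. In the profile $R$, each agent $j$ with $r<j\leq d$ has a ranking that starts with $1,\dots,r-1,j$. All other agents report $P$. Giving object $j$ to agent $j$ for each $j\leq d$ shows that $W_r^*(R)\geq d$.

Fix $j$ with $r<j\leq d$. At $(P,R_{-j})$ at least $n-d+1$ agents report $P$. So each of them receives an object in $\{1,\dots,j\}$ with probability at most $j/(n-d+1)$. If agent $j$ has preference $P$, she cannot raise this probability by reporting $R_j$. Thus at $R$ she receives object $j$ with probability at most $j/(n-d+1)$.

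An agent who receives one of her top $r$ objects at $R$ either holds an object in $\{1,\dots,r\}$ or is such an agent $j$ holding object $j$. Summing over $j$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:rsd}
For each $r$ and $R$, $\;W_r(RSD,R)\geq\big(\sqrt{2/n}-\tfrac{3}{2n}\big)W_r^*(R)$.
\end{lemma}

\begin{proof}
Fix an $r$-matching with $d=W_r^*(R)$ pairs. After $t$ agents have chosen, at most $t$ pairs have lost their object, and in expectation $td/n$ have lost their agent. If the next agent belongs to an intact pair, she receives one of her top $r$ objects. This has probability at least
\[
\frac{d-td/n-t}{n-t}=\frac dn-\frac t{n-t}.
\]
Let $\tau:=dn/(n+d)$, so that $\tau/(n-\tau)=d/n$. For $t\leq\tau$ the last expression is at least $(d/n)(1-t/\tau)$. The first agent always receives her first choice, and $\sum_{1\leq t\leq\tau}(1-t/\tau)\geq(\tau-1)/2$. Thus, with $u:=1/d+1/n$,
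\[
\frac{W_r(RSD,R)}d\geq\frac1d+\frac{\tau-1}{2n}=u+\frac1{2nu}-\frac3{2n}\geq\sqrt{\frac2n}-\frac3{2n}.\qedhere
\]
\end{proof}

We turn to the construction. From now on all mechanisms are deterministic and $n$ is large. Fix $r<n$ and let
\[
\lambda:=\lceil\log_2(n+1)\rceil,\qquad S:=\lceil\sqrt n\rceil.
\]
We write $\poly$ for a quantity that is at most $(r\lambda)^C$ for an absolute constant $C$.

The plan is to find a short list of strategy-proof mechanisms of which one succeeds, and then to select the right one without harming incentives. In Lemma~\ref{lem:cell} the right choice depends on the whole profile. In Lemma~\ref{lem:local} it depends only on the top $r$ entries of the reports. In Lemma~\ref{lem:set} it depends only on a set of objects. Lemma~\ref{lem:tree} allows us to compute that set from the reports.

The first step needs a checksum that reveals where an element was inserted into a set. We use the checksum of \citet{Ten}. We apply it to a word of differing binary digits, a device similar to that of \citet{CV}.

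\begin{lemma}\label{lem:code}
Let $\pi\in\{0,1\}$. One can assign to each $G\subseteq N$ values $\phi(G)\in\Z_S$ and $\psi(G)\in\Z_\lambda\times\Z_2\times\Z_2$ so that:
\begin{enumerate}
\item[(a)] If $|T|<S$, $a,a'\notin T$, and $T\cup\{a\}$ and $T\cup\{a'\}$ have the same values of $\phi$ and $\psi$, then no element of $T$ lies between $a$ and $a'$.
\item[(b)] If $G\neq\emptyset$ and $|G|\equiv\pi\pmod 2$, then $\phi(G)=\phi(G\setminus\{\max G\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\neq b$ let $\beta(a,b)\in\{1,\dots,\lambda\}$ be the highest binary position at which they differ. Suppose that $a<b<b'$. Then $b$ has digit $1$ at $\beta(a,b)$ and digit $0$ at $\beta(b,b')$. So these positions differ, and $\beta(a,b')$ is the larger one.

The word of a nonempty set $G=\{g_1<\dots<g_m\}$ is $u_0,\dots,u_m$, where $u_0=\lambda+1$, $u_m=\lambda+2$, and $u_i=\beta(g_i,g_{i+1})$ otherwise. Adjacent letters differ. Call $i$ a descent if $u_{i-1}>u_i$. Let $\maj(G)$ be the sum of the descents. Let $\epsilon(G)$ be $1$ if $m\geq2$ and $m-1$ is a descent, and $0$ otherwise. Define
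\[
\psi(G):=\big(u_1+\dots+u_{m-1},\ \text{number of descents},\ \epsilon(G)\big).
\]
All these quantities are zero for the empty set. Since $m$ is never a descent,
\[
\maj(G)=\maj(G\setminus\{\max G\})+(m-1)\epsilon(G).
\]
Modulo $S$, let $\phi(G)$ be $\maj(G\setminus\{\max G\})$ if $G\neq\emptyset$ and $|G|\equiv\pi$, and $\maj(G)$ otherwise. Then (b) holds. Moreover, $|G|$, $\phi(G)$, and $\psi(G)$ determine $\maj(G)$ modulo $S$.

To prove (a) we may assume that $T=\{t_1<\dots<t_m\}$ is nonempty. Let $u_0,\dots,u_m$ be its word. Deleting $a$ from $T\cup\{a\}$ deletes the smaller of the two letters on either side of $a$. So the word of $T\cup\{a\}$ arises by inserting a letter $v\leq\lambda$ between $u_{p-1}$ and $u_p$, where $t_p$ is a neighbor of $a$ and $v=\beta(a,t_p)$. Write $[\cdot]$ for an indicator. The insertion raises the number of descents by
\[
\eta=[u_{p-1}>v]+[v>u_p]-[u_{p-1}>u_p]\in\{0,1\},
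\]
and it raises $\maj$ by
\[
p\eta+[v>u_p]+\sum_{i>p}[u_{i-1}>u_i].
\]
Define $v',p',\eta'$ in the same way for $a'$. Equality of $\psi$ gives $v=v'$ and $\eta=\eta'$.

Suppose that $p<p'$. Subtracting the two increments, and using the formula for $\eta$ at $p'$, we get
\[
\maj(T\cup\{a\})-\maj(T\cup\{a'\})=\delta-(p'-p+1)\eta,
\]
where $\delta$ is the number of descents in $v,u_p,\dots,u_{p'-1},v$. This word makes $p'-p+1$ strict steps and returns to its first letter. Thus $1\leq\delta\leq p'-p$. The difference above is then nonzero and has absolute value at most $p'-p<S$. This contradicts equality modulo $S$. By symmetry, $p=p'$.

So $a$ and $a'$ are both neighbors of $t_p$. They lie on the same side of it, because the side is determined by the digit of $t_p$ at position $v$.
\end{proof}

The next lemma is the heart of the construction. We give each object $S$ seats and run a serial dictatorship over seats. At most $\sqrt n$ objects fill up, so few first choices are lost to agents who fall back. We must then serve at most one of the agents seated at each object, and decide whether to serve an agent without looking at her report. Two agents seated together see almost the same market, with each in the place of the other. The checksum makes the difference an exact transposition, which the sign of a permutation detects.

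\begin{lemma}\label{lem:cell}
Let $V\subseteq N$, $X\subseteq H$, and $k\leq n$. Call $x\in X$ \emph{wanted} if it is the best object in $X$ for an agent of $V$ who ranks it among her top $k$. There are $32\lambda$ strategy-proof mechanisms for $(V,X)$ such that, at each profile with at least $9\lambda S$ wanted objects, one of them $k$-succeeds.
\end{lemma}

\begin{proof}
In increasing order, each agent of $V$ takes a seat at her best object in $X$ among those with fewer than $S$ occupants. If there is none, she remains unseated. Let $y$ be the resulting seating. Let $y^{-i}$ be the seating obtained by running the procedure without agent $i$. It does not depend on $R_i$.

Suppose that $i$ sits at $x$ in $y$. For as long as $x$ is not full in the original run, the run without $i$ has the same available objects, so every other agent makes the same choice. This has two consequences.
\begin{enumerate}
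\item[(S1)] If $x$ is not full in $y$, then $y^{-i}$ is $y$ with $i$ deleted.
\item[(S2)] If $j>i$ also sits at $x$ in $y$, then $j$ sits at $x$ in $y^{-i}$, $i$ sits at $x$ in $y^{-j}$, and these two seatings agree on all other agents.
\end{enumerate}
For (S2), note that $x$ is not full at $j$'s turn. Just after that turn, the runs without $i$ and without $j$ have the same number of occupants at every object. They coincide from then on.

Fix $\pi\in\{0,1\}$ and take $\phi,\psi$ from Lemma~\ref{lem:code}. In any seating, let $A_x$ be the agents at $x$ who rank it among their top $k$, and let $B_x$ be the other agents at $x$. The \emph{shape} and the \emph{checksum} of the seating are
\[
\kappa:=(|A_x|,|B_x|)_{x\in X},\qquad \sigma:=\sum_{x\in X}\big(\phi(A_x)+\phi(B_x)\big)\in\Z_S.
\]
The \emph{list} of agent $i$ is an ordering of $V$ read from $y^{-i}$. Go through the objects in increasing order, writing $A_x$ and then $B_x$, each in increasing order. Then write the unseated agents in increasing order, and finally $i$. The \emph{tag} of $i$, also read from $y^{-i}$, consists of
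\[
\sum_{x\in X}\big(\psi(A_x)+\psi(B_x)\big),\qquad \sum_{x\in X}|A_x|\bmod 2,\qquad\text{the sign of her list}.
\]
There are $16\lambda$ possible tags.

Let $\omega$ be a function from shapes to $\Z_S$, to be chosen below. For each possible tag $\tau$, define $f^{\pi,\tau}$ as follows. Agent $i$ receives the object at which she sits in $y$ if her tag is $\tau$ and $\sigma(y^{-i})=\omega(\kappa(y^{-i}))$. Otherwise she receives nothing. Neither this test nor the set of objects available at her turn depends on her report. Thus she cannot gain by misreporting.

We claim that $f^{\pi,\tau}$ produces a matching. Suppose that $i\neq j$ both receive $x$. By (S2) and the second component of the tags, either both rank $x$ among their top $k$ or neither does. So $y^{-i}$ and $y^{-j}$ have the same shape, and hence the same checksum. They differ in just one of the sets $A_x,B_x$. This set is $T\cup\{j\}$ in the first seating and $T\cup\{i\}$ in the second, for some $T$ with $|T|<S$. By equality of checksums and tags, these two sets have the same $\phi$ and $\psi$. By Lemma~\ref{lem:code}(a), the position of $j$ in the list of $i$ is the position of $i$ in the list of $j$. The lists therefore differ by the transposition of $i$ and $j$, and have opposite signs. This contradicts equality of the tags.

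We now choose $\omega$. Consider all vectors $\kappa=(a_x,b_x)_{x\in X}$ of nonnegative integers with $a_x+b_x\leq S$. Call $x$ \emph{eligible} in $\kappa$ if $a_x\geq1$, $a_x\equiv\pi\pmod2$, and $a_x+b_x<S$. For such an $x$, let $\kappa^x$ be $\kappa$ with $a_x$ lowered by one. Let $m:=4\lambda S$. We require:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{if $\kappa$ has at least $m$ eligible objects and $s\in\Z_S$,}\\
\text{then $\omega(\kappa^x)=s$ for some eligible $x$.}
\end{gathered}
\end{equation}
We may assume that $m\leq n$. Draw the values of $\omega$ independently and uniformly. For each pair $(\kappa,s)$ in (\ref{eq:cover}), consider the event that the first $m$ eligible objects all fail. It has probability at most $e^{-4\lambda}$ and involves $m$ values of $\omega$. Each value is involved in at most $nS$ events. So each event shares a value with at most $mnS\leq n^3$ events, itself included. The Lov\'asz Local Lemma states that events of probability at most $p$, each mutually independent of all but at most $\Delta$ others, can all be avoided if $ep(\Delta+1)\leq1$ \citep[Ch.~5]{AS}. Since $e^{1-4\lambda}n^3\leq1$, some $\omega$ satisfies (\ref{eq:cover}).

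Finally, suppose that $9\lambda S$ objects are wanted. At most $n/S\leq S$ objects are full in $y$. A wanted object $x$ that is not full has $A_x\neq\emptyset$. So, for one of the two values of $\pi$, at least $m$ objects are eligible in $\kappa(y)$. By (\ref{eq:cover}), one of them, say $x$, has $\omega(\kappa(y)^x)=\sigma(y)$. Let $i:=\max A_x$. By (S1) and Lemma~\ref{lem:code}(b), $\kappa(y^{-i})=\kappa(y)^x$ and $\sigma(y^{-i})=\sigma(y)$. If $\tau$ is the tag of $i$, then $f^{\pi,\tau}$ gives her $x$, which is one of her top $k$ objects.
\end{proof}

We will twice divide a market into submarkets that must all inherit part of a large matching. A small family of divisions suffices.

\begin{lemma}\label{lem:split}
Let $L\geq2$ and $D\geq8\ln L$ be integers. A \emph{division} is a pair of partitions $N=N_1\cup\dots\cup N_L$ and $H=H_1\cup\dots\cup H_L$. There are $33L^2\lambda$ divisions such that each matching of size $2L^2D$ has, in one of them, at least $D$ pairs in every $N_\ell\times H_\ell$.
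\end{lemma}

\begin{proof}
Place each agent and each object in a uniformly random part, independently. For a given matching, the number of pairs in $N_\ell\times H_\ell$ is binomial with mean $2D$. By the Chernoff bound, the division fails with probability at most $Le^{-D/4}\leq e^{-D/8}$. So $33L^2\lambda$ independent divisions all fail with probability less than $e^{-4L^2D\lambda}$. There are at most $(n^2)^{2L^2D}\leq e^{4L^2D\lambda}$ matchings of this size.
\end{proof}

Any agent may affect which mechanism of Lemma~\ref{lem:cell} succeeds. If submarkets have disjoint sets of agents, however, each can choose its mechanism from the reports made in the others. The modular sum strategy for hat guessing \citep[see][]{BHKL} makes one of these choices correct.

\begin{lemma}\label{lem:local}
There are integers $Q_1=\poly$ and $w_1=S\cdot\poly$ with the following property. For each $(V,X)$ there are $Q_1$ strategy-proof mechanisms for $(V,X)$ and, for each $R$, an index $z_X(R)$ of one of them, such that:
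\begin{enumerate}
\item[(a)] $z_X(R)$ depends only on the triples $(i,x,j)$ such that $i\in V$, $x\in X$, and $x$ has rank $j\leq r$ in $R_i$.
\item[(b)] If $k\leq r$ and there is a $k$-matching of size $w_1$ between $V$ and $X$, then mechanism $z_X(R)$ $k$-succeeds at $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L:=32\lambda$, $D:=9\lambda S$, and $w_1:=4(2r\lambda)^2L^2D$. An index consists of a rank $k\leq r$, one of the first $2r\lambda$ primes $p$, a residue $s$ modulo $p$, and a division from Lemma~\ref{lem:split}. Since $p\leq(2r\lambda)^2$, the number of indices is $\poly$.

Given an index, form the submarkets
\[
V_\ell:=V\cap N_\ell,\qquad X_\ell:=\{x\in X\cap H_\ell:x\equiv s\bmod p\}.
\]
Number the mechanisms of Lemma~\ref{lem:cell} for $(V_\ell,X_\ell)$ and $k$ by the elements of $\Z_L$. Let $a_\ell$ be the first one that $k$-succeeds, or $0$ if none does. It depends only on the reports of $V_\ell$. In submarket $\ell$, run mechanism $\ell-\sum_{\ell'\neq\ell}a_{\ell'}$. This number does not depend on the reports of $V_\ell$, and the submarkets are disjoint. So we have defined a strategy-proof mechanism for $(V,X)$. The submarket with $\ell\equiv\sum_{\ell'}a_{\ell'}\pmod L$ runs mechanism $a_\ell$. Thus we $k$-succeed whenever every submarket has $D$ wanted objects.

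We now define $z_X(R)$. Take the least $k\leq r$ for which there is a $k$-matching of size $w_1$ between $V$ and $X$, and take such a matching. If there is none, use a fixed index. Say that $p$ spoils a pair $(i,x)$ if $i$ prefers to $x$ an object of $X$ that is congruent to $x$ modulo $p$. A positive integer below $2^\lambda$ has fewer than $\lambda$ prime divisors. So each pair is spoiled by fewer than $r\lambda$ primes, and one of our primes spoils at most half of the pairs. For this prime, some residue $s$ contains the objects of $2L^2D$ unspoiled pairs. Some division puts $D$ of these pairs in each submarket, and there their objects are wanted. This proves (b). If each choice is the first in a fixed enumeration, then (a) holds as well.
\end{proof}

In the remaining steps every agent takes part in every submarket, so she may influence which mechanisms are run. We deal with this by admitting her only to those that would be run whatever she reports.

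\begin{lemma}\label{lem:combine}
Suppose that, for each profile $R$ of the agents in $V$, $\Fcal(R)$ is a collection of strategy-proof mechanisms for $V$ and pairwise disjoint subsets of $X$. Call $g$ \emph{stable} at $R$ if $g\in\Fcal(R')$ for each $R'$ that differs from $R$ in at most one report. There is a strategy-proof mechanism $f$ for $(V,X)$ such that, whenever $g$ is stable at $R$, each agent finds $f(R)$ at least as good as $g(R)$.
\end{lemma}

\begin{proof}
Give agent $i$ the best of her allotments $g(R)_i$ over $g\in\bigcap_{R_i'}\Fcal(R_i',R_{-i})$, and nothing if this collection is empty. The collection is contained in $\Fcal(R)$, so no object is assigned twice. It does not depend on $R_i$, and a misreport improves none of the allotments $g(R)_i$. So $f$ is strategy-proof. Finally, the collection contains every stable $g$.
\end{proof}

If the objects are divided into parts, one report affects the index in Lemma~\ref{lem:local} for at most $2r$ of them. We therefore need a guessing strategy that remains correct after that many changes.

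\begin{lemma}\label{lem:dense}
Let $Q\geq2$ and $t\geq1$. There are $L\leq(tQ)^{O(1)}$ and functions $\gamma_1,\dots,\gamma_L$ from $\{0,\dots,Q-1\}^L$ to $\{0,\dots,Q-1\}$ with the following property. For each $z$ there is $\ell$ such that $\gamma_\ell(z')=z_\ell$ for all $z'$ that differ from $z$ in at most $t$ coordinates.
\end{lemma}

\begin{proof}
Let $M:=2tQ$ and $q:=MQ$. Take a prime $p$ between $q^3$ and $2q^3$, and let $L:=p^2$. Identify the coordinates with the lines
\[
\{(u,au+b):0\leq u<M\},\qquad a,b\in\Z_p,
\]
in $\{0,\dots,M-1\}\times\Z_p$. Two lines share at most one point. For each point $P$, let $F_P(z)\in\Z_q$ be the sum of $z_\ell$ over the lines through $P$. Let $s_\ell(z)$ be the sum of $z_{\ell'}$ over the lines $\ell'\neq\ell$ that meet $\ell$. Then
\[
\sum_{P\in\ell}F_P(z)\equiv Mz_\ell+s_\ell(z)\pmod q.
\]

Draw $c_\ell\in\Z_q$ independently and uniformly. For a fixed $F\in\Z_q^{Mp}$, the probability that no line has $\sum_{P\in\ell}F_P=c_\ell$ is at most $e^{-p^2/q}<q^{-Mp}$. So we can fix the $c_\ell$ so that every $F$ has such a line.

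Let $\gamma_\ell(z)$ be the $a\in\{0,\dots,Q-1\}$ for which $Ma$ is nearest to $c_\ell-s_\ell(z)$ on the cycle $\Z_q$, with ties broken in a fixed way. Given $z$, take a line with $Mz_\ell+s_\ell(z)\equiv c_\ell$. Changing $t$ coordinates moves $s_\ell$ by at most $t(Q-1)<M/2$. Thus $\gamma_\ell(z')=z_\ell$.
\end{proof}

\begin{lemma}\label{lem:set}
There are integers $Q_2=\poly$ and $w_2=S\cdot\poly$, and an index $\zeta(Z)\in\{1,\dots,Q_2\}$ for each $Z\subseteq H$ with $|Z|\geq w_2$, with the following property. For each $(V,X)$ there are $Q_2$ strategy-proof mechanisms for $(V,X)$ such that, if $k\leq r$, $Z\subseteq X$, $|Z|\geq w_2$, and a $k$-matching assigns all of $Z$ to agents of $V$, then mechanism $\zeta(Z)$ $k$-succeeds.
\end{lemma}

\begin{proof}
Take $L$ and the $\gamma_\ell$ from Lemma~\ref{lem:dense} with $Q=Q_1$ and $t=2r$. Take the divisions of Lemma~\ref{lem:split} with this $L$ and $D=w_1$. Let $Q_2$ be their number and $w_2:=2L^2w_1$. Given $Z$, pair $w_2$ of its objects with the agents who bear the same numbers. Lemma~\ref{lem:split} gives a division with $|Z\cap H_\ell|\geq w_1$ for all $\ell$. Let $\zeta(Z)$ be the first such division.

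We define one mechanism for each division. Let $X_\ell:=X\cap H_\ell$ and $z(R):=(z_{X_\ell}(R))_{\ell}$. For each $\ell$, put in $\Fcal(R)$ the mechanism of Lemma~\ref{lem:local} for $(V,X_\ell)$ with index $\gamma_\ell(z(R))$. Combine these by Lemma~\ref{lem:combine}.

By Lemma~\ref{lem:local}(a), a change in one report changes at most $2r$ coordinates of $z(R)$. So, for some $\ell$, the mechanism for $(V,X_\ell)$ with index $z_{X_\ell}(R)$ is stable at $R$. If the division is $\zeta(Z)$ and $Z$ is as in the statement, there is a $k$-matching of size $w_1$ between $V$ and every $X_\ell$. Then the stable mechanism $k$-succeeds, and so does the combination.
\end{proof}

The set $Z$ will be chosen so that one report changes at most four of its elements. We cannot apply Lemma~\ref{lem:dense} again, because $Z$ may miss most parts of any fixed partition. Instead we let the parts adapt to $Z$ and hold a knockout tournament among them. Scores in this tournament follow the recursion for Horton--Strahler numbers \citep[see][]{FRV}.

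Place the objects at distinct leaves of a complete binary tree of height $\lambda$, and identify each node with the set of leaves below it. Let
\[
E:=17\lceil\log_2((\lambda+1)Q_2)\rceil,\qquad \Phi(h,e):=\sum_{i\leq e}\binom hi,\qquad \Lambda:=(\lambda+2)\,w_2\,\Phi(\lambda,E).
\]

\begin{lemma}\label{lem:tree}
One can assign to each $Z\subseteq H$ a collection $\mathcal C(Z)$ of pairs (node, index), with pairwise disjoint nodes, so that the following holds. For each $Z$, at least $|Z|/\Lambda-1$ nodes $I$ satisfy $|Z\cap I|\geq w_2$ and
\[
(I,\zeta(Z\cap I))\in\mathcal C(Z')\quad\text{whenever}\quad|Z\triangle Z'|\leq4.
\]
\end{lemma}

\begin{proof}
A node is \emph{heavy} if it contains at least $w_2$ elements of $Z$. A \emph{player} is a heavy node with no heavy child. The message of player $I$ is the pair formed by its height and $\zeta(Z\cap I)$. Write the message in binary and repeat each bit $17$ times. This gives a codeword with positions $0,\dots,E-1$.

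Working up from the leaves, we let each node hold at most one player, with a score in $\{0,\dots,E-1\}$. A node that is not heavy holds none. A player holds itself, with score $0$. Any other heavy node looks at the players held by its children. If there is at most one, it inherits what there is. If there are two with different scores, it inherits the one with the higher score, who eliminates the other. Inherited players keep their scores.

If there are two with the same score $e$, they play a match. The left one wins if their codewords agree at position $e$, and the right one wins otherwise. The winner eliminates the loser and her score becomes $e+1$. If $e+1<E$, the node holds her. If $e+1=E$, she becomes a \emph{champion} and the node holds no player.

A node that holds a player with score $e$ sends a signal $(e,b)$ to its sibling. For a right child, $b$ is the player's bit at position $e$. For a left child, it is the opposite bit. Thus the winner of a match is sent her own bit. The signal of a node depends only on the elements of $Z$ in that node.

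Each leaf reads the signals sent to the nodes on its path to the root, from the bottom up. It forms the word whose bit at position $e$ is that of the first signal with score $e$, or $0$ if there is none. It decodes this word by majority in each block of $17$. Let $\mathcal C(Z)$ consist of the pairs $(I,a)$ such that all leaves of $I$ decode the message (height of $I$, $a$). The nodes in these pairs are disjoint.

Let $I$ be a champion and consider one of its leaves. No node strictly below $I$ sends a signal. While $I$ has score $e$, it meets no player with a higher score, and it wins against the first one with score $e$. So the leaf forms exactly the codeword of $I$. The nodes that send signals to this leaf are disjoint. Thus adding or deleting one element of $Z$ changes, creates, or removes at most one signal, and this changes at most two bits of the word. Four such changes alter at most eight bits and do not affect decoding. So every champion has the property in the statement.

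It remains to count the champions. We may assume that the root is heavy. Each element of $Z$ lies in a player, or in a node that is not heavy and is a sibling of a node on the path from a player to the root. A player contains at most $2w_2$ elements of $Z$. So there are at least $|Z|/((\lambda+2)w_2)$ players.

Say that a player accounts for herself and for all those accounted for by players she has eliminated. A player who has score $e$ at a node of height $h$ accounts for at most $\Phi(h,e)$ players. This follows by induction from
\[
2\Phi(h-1,e-1)\leq\Phi(h-1,e)+\Phi(h-1,e-1)=\Phi(h,e).
\]
Every player is accounted for by a champion or by the player held at the root, if any. Thus there are at least $|Z|/\Lambda-1$ champions.
\end{proof}

We can now assemble the mechanism. The set $Z$ comes from a greedy matching. One report can change many pairs in such a matching, but it can barely change the set of objects that are matched.

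\begin{lemma}\label{lem:main}
Let $\theta$ be a positive integer. There is a strategy-proof mechanism $f$ such that $W_k(f,R)\geq\min\{k,r\}$ for all $k$ and $R$. Moreover, let $k\leq r$ and $d:=W_k^*(R)/2-r$. If $k=r$ or $d\geq\theta$, then
\[
W_k(f,R)\geq\frac{\min\{d,\theta\}}{r\Lambda}.
\]
\end{lemma}

\begin{proof}
Agents $1,\dots,r$ take their best remaining objects in turn. They cannot gain by misreporting, and this gives the first bound. Fix their reports. Let $V$ and $X$ be the remaining agents and objects.

Compute an auxiliary matching as follows. For $j=1,\dots,r$, go through the agents of $V$ in order. Match an agent with her object of rank $j$ if it belongs to $X$ and both are still free. Let $Z(R)$ be the first $\theta$ objects matched, or all matched objects if there are fewer.

We claim that one report changes at most four elements of $Z(R)$. Compare the run above with the run in which agent $i$ is unavailable from the start. At every step, the sets of free agents and objects in the two runs differ in exactly one element. Indeed, the runs act differently only on a pair formed by that element and one that is free in both, and the latter then becomes the only difference. So the sets of matched objects always differ in at most one element. When one of them first has $\theta$ objects, the other lacks at most one. Thus the two sets $Z$ differ in at most two elements. The second run does not depend on $R_i$, and the claim follows.

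For each $(I,a)\in\mathcal C(Z(R))$, put in $\Fcal(R)$ mechanism $a$ of Lemma~\ref{lem:set} for $(V,X\cap I)$. Assign objects to $V$ by Lemma~\ref{lem:combine}. This defines a strategy-proof mechanism $f$.

There is a $k$-matching between $V$ and $X$ of size at least $W_k^*(R)-2r$. After round $k$, the auxiliary matching is a maximal $k$-matching between these sets. So it has at least $d$ pairs. If $k=r$ or $d\geq\theta$, then $|Z(R)|\geq\min\{d,\theta\}$ and a $k$-matching assigns all of $Z(R)$ to agents of $V$.

By Lemmas~\ref{lem:set} and~\ref{lem:tree}, at least $|Z(R)|/\Lambda-1$ mechanisms are stable at $R$ and $k$-succeed. They use disjoint sets of objects. So an agent receives one of her top $k$ objects from at most $r$ of them. Counting agent $1$ as well,
\[
W_k(f,R)\geq1+\frac1r\Big(\frac{|Z(R)|}{\Lambda}-1\Big)\geq\frac{|Z(R)|}{r\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
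(i) Apply Lemma~\ref{lem:lower} with $r=1$ and $d=\lceil\sqrt{2n}\rceil$. Every strategy-proof random mechanism satisfies
\[
\frac1{\alpha(f)}\leq\frac1d+\frac{d+1}{2(n-d+1)}=\sqrt{\frac2n}+O\Big(\frac1n\Big).
\]
Thus $\alpha(f)\geq\sqrt{n/2}-O(1)$. Lemma~\ref{lem:rsd} gives the bound for RSD.

For the other two parts, recall that
\[
\Lambda=\sqrt n\cdot\poly\cdot\Phi(\lambda,E),\qquad E=O(\log(r\lambda)).
\]
If $E\leq\lambda/2$, then $\Phi(\lambda,E)\leq2^{\lambda\,\mathrm{Ent}(E/\lambda)}$, where $\mathrm{Ent}$ is the binary entropy function. Note that $2^\lambda\leq2n$ and that $\mathrm{Ent}(u)\to0$ as $u\to0$.

(ii) Lemma~\ref{lem:lower} with $d=\lceil\sqrt{rn}\rceil$ gives $\alpha_r(f)=\Omega(\sqrt{n/r})=n^{1/2-o(1)}$ for every strategy-proof $f$. Conversely, take $f$ from Lemma~\ref{lem:main} with $\theta=n$. Since $W_r(f,R)\geq r$,
\[
W_r^*(R)\leq2r+2r\Lambda\,W_r(f,R)\leq(2+2r\Lambda)\,W_r(f,R).
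\]
As $r=n^{o(1)}$, we have $E=o(\lambda)$. Thus $\alpha_r(f)\leq2+2r\Lambda=n^{1/2+o(1)}$.

(iii) Let $r:=\lfloor n^c\rfloor$. Then $E/\lambda\leq O(c)+o(1)$. So we can fix $c\in(0,1/8]$ such that $r\Lambda\leq n^{3/4}$ for all large $n$. Take $f$ from Lemma~\ref{lem:main} with $\theta:=\lceil n/r\rceil$. Fix $R$ and $k$. There are three cases.

Case 1: $k\geq r$. Then $W_k(f,R)\geq r$, and the ratio $W_k^*(R)/W_k(f,R)$ is at most $n/r$.

Case 2: $k<r$ and $W_k^*(R)<2\theta+2r$. Since $W_k(f,R)\geq1$, the ratio is less than $2\theta+2r$.

Case 3: $k<r$ and $W_k^*(R)\geq2\theta+2r$. Then $W_k(f,R)\geq\theta/(r\Lambda)\geq n^{1/4}/r\geq r$, and the ratio is at most $n/r$.

Thus $\alpha(f)=O(n^{1-c})$. For the finitely many remaining values of $n$, use a serial dictatorship.
\end{proof}

Two features of the theorem cannot be dispensed with. Part (i) needs strategy-proofness in the sense of stochastic dominance, for lexicographic truthfulness allows a constant factor \citep{CS,ZLDY}. The mechanism in part (iii) must be bossy, for non-bossiness forces a factor of at least $n-1$ \citep[Theorem 4.3]{CS}.

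\section{Concluding remarks}\label{sec:conc}

Strategy-proofness costs a factor $\sqrt{n/2}+O(1)$ in rank approximation, and a uniformly random order of the agents achieves this. The lower bound arises already for first choices, and it holds whether or not the mechanism may leave agents unassigned.

For a given top rank, the lottery contributes little to this guarantee. When $r$ is fixed, our proof gives a deterministic factor $\sqrt n\cdot\exp(O((\log\log n)^2))$ at rank $r$. The reports of the other agents take the place of the random draw.

Our deterministic mechanisms show what strategy-proofness permits and are not proposals for practice. They leave agents unassigned, and some of their ingredients are only shown to exist. The mechanism in part (ii) depends on $r$, and the constant $c$ that our proof yields is very small. The best deterministic factor for all ranks at once lies between $\sqrt{n/2}-O(1)$ and $O(n^{1-c})$, and its exponent remains open. We also do not know whether a deterministic strategy-proof mechanism can have a sublinear factor if it must be Pareto efficient, or even if it must assign every agent.

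\end{document}
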